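\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\hol}{{\mathcal Hol}}
\newcommand{\hg}{\mathcal H_g}
\newcommand{\Fs}{\mathcal F_s}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}
\numberwithin{equation}{section}

\begin{document}
\title[Symbols of generalized Hilbert operators]{The symbols of bounded generalized Hilbert operators on Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2<p<\infty$ and $s=2p/(p-2)$. We prove that the operator
$$\hg(f)(z)=\int_0^1f(t)g'(tz)\,dt$$
is bounded on $H^p$ if and only if $g''=h'k'$, where $h$ is in the mean Lipschitz space $\Lambda(p,\frac1p)$ and $|k'(z)|^s(1-|z|^2)^{s-1}dA(z)$ is a Carleson measure. Compactness corresponds to $h\in\lambda(p,\frac1p)$. We also prove that, in contrast with the case $1<p\le2$, boundedness cannot be characterized by conditions built from the moduli of the derivatives of $g$ with finitely many integrals, suprema, sums, products and positive powers. The first result rests on a factorization theorem for growth spaces with two different non-radial weights.
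\end{abstract}
\maketitle

\section{Introduction}
\subsection{Generalized Hilbert operators}
Let $\hol(\D)$ be the space of analytic functions in the unit disc $\D$. Each $g\in\hol(\D)$ induces the operator
$$\hg(f)(z)=\int_0^1f(t)g'(tz)\,dt,\qquad f\in H^1,$$
which for $g(z)=\log\frac1{1-z}$ is given by the Hilbert matrix. Galanopoulos, Girela, Pel\'aez and Siskakis \cite{GGPS} proved that, for $1<p\le2$, it is bounded on $H^p$ exactly when $g\in\Lambda(p,\frac1p)$. For $2<p<\infty$ they showed that this condition is necessary and that $g\in\Lambda(q,\frac1q)$, $1<q<p$, is sufficient. They conjectured that the necessary condition is also sufficient.

Guo and Tang \cite{GT} disproved the conjecture. They expressed boundedness as a coefficient multiplier property and found a sufficient mixed norm condition. Norrbo, Pel\'aez and Wu \cite{NPW} characterized boundedness from $H^p$ to $H^2$ by another mixed norm condition, and so settled the problem on $H^p$ for lacunary symbols. For $\hg:H^p\to H^q$ with $1<p\le2$ and $p<q$, see \cite{GG}.

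The work closest to ours is that of Ma \cite{Ma}. Let $\frac1p+\frac1s=\frac12$, and let $X_n$ be the $n$-th dyadic block of the Taylor series of $g'$ multiplied by $2^{-n(1-1/p)}$. Ma proved that $\hg$ is bounded on $H^p$ if and only if $\sum_n\|HX_n\|_{H^2}^s\le C\|H\|_{H^s}^s$ for all $H\in H^s$, and that it is not enough to test this on kernel functions. Using the converse of Schur's test, Ma also showed that boundedness amounts to the sequence $(X_n)$ being the coordinatewise product of elements of $\ell^\infty(H^p)$ and $H^\infty(\ell^s)$.

These criteria involve either infinitely many auxiliary functions or an operator inequality, and they leave two questions. Can the symbols be described in terms of classical scalar function spaces? Is there an explicit condition on $g$, as in \cite{GGPS} and \cite{NPW}, which could replace the conjectured one? We answer the first question affirmatively, and the second one negatively for a wide class of conditions.

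\subsection{Spaces of analytic functions}
We write $dA$ and $d\sigma$ for the normalized Lebesgue measures on $\D$ and on $\T=\partial\D$, and $p'$ for the exponent conjugate to $p$.

\subsubsection{Hardy and mean Lipschitz spaces}
For a continuous function $U$ in $\D$ and $1<p<\infty$, put
$$M_p(r,U)=\Big(\int_\T|U(r\zeta)|^p\,d\sigma(\zeta)\Big)^{1/p},\qquad [U]_p=\sup_{0<r<1}(1-r)^{1/p'}M_p(r,U).$$
The norm of $H^p$ is $\sup_rM_p(r,f)$; see \cite{D} for the basic theory. By a theorem of Hardy and Littlewood \cite[Chapter 5]{D}, $\Lambda(p,\frac1p)$ consists of the $h\in\hol(\D)$ with $[h']_p<\infty$. Its subspace $\lambda(p,\frac1p)$ is defined by $(1-r)^{1/p'}M_p(r,h')\to0$ as $r\to1$.

\subsubsection{The spaces $\Fs$}
For $2\le s<\infty$, put
$$\langle V\rangle_s^s=\sup_{\zeta\in\T,\ \delta>0}\ \frac1\delta\int_{\{z\in\D:\,|z-\zeta|<\delta\}}|V(z)|^s(1-|z|^2)^{s-1}\,dA(z),$$
and let $\Fs$ consist of the $k\in\hol(\D)$ with $\langle k'\rangle_s<\infty$. This is the M\"obius invariant space $F(s,s-2,1)$ of \cite{Zhao}, and $\mathcal F_2=BMOA$. By subharmonicity, every $k\in\Fs$ is a Bloch function, that is, $(1-|z|)|k'(z)|$ is bounded.

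\section{Main results}\label{main}
From now on,
$$2<p<\infty,\qquad s=\frac{2p}{p-2},\qquad\text{so that}\quad\frac1p+\frac1s=\frac12.$$

\begin{theorem}\label{t1}
Let $g\in\hol(\D)$. Then $\hg$ is bounded on $H^p$ if and only if
$$g''=h'k'\qquad\text{for some }h\in\Lambda\big(p,\tfrac1p\big)\text{ and }k\in\Fs.$$
Moreover, $\|\hg\|\asymp|g'(0)|+\inf\,[h']_p\langle k'\rangle_s$, the infimum being taken over all such factorizations.
\end{theorem}

For the Hilbert matrix one can take $h=k=g$. Since $k$ is a Bloch function, the necessity of $g\in\Lambda(p,\frac1p)$ follows at once.

One would like to eliminate $h$ and $k$ and obtain a formula in $g$ alone. To make this precise, take radial variables $r_1,r_2,\ldots\in(0,1)$ and angular variables $\zeta_1,\zeta_2,\ldots\in\T$, and let $z,w$ stand for any two products of the form $r_i\zeta_j$, possibly equal. The \emph{basic expressions} are:
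\begin{itemize}
\item[(a)] $|g^{(m)}(z)|$, where $m\ge1$;
\item[(b)] positive constants, and real powers of $|1-\bar zw|$ and of $\log\frac4{|1-\bar zw|}$;
\item[(c)] the indicator functions of $r_i<r_j$ and of $|\zeta_l-z|<\beta(1-|z|)$, where $\beta>1$.
\end{itemize}
An \emph{expression} is obtained from these by finitely many of the following operations: sum, product, raising to a positive power, integration in one variable (against $dr$ or $d\sigma$), and supremum in one variable. Values lie in $[0,\infty]$, with $0\cdot\infty=0$. A \emph{size condition} is a condition $\Phi(g)<\infty$, where $\Phi$ is an expression without free variables.

For example, membership of $g'$ in a Hardy, standard Bergman, mixed norm, mean Lipschitz, Besov or tent space, in $BMOA$ or in $\Fs$ is a size condition. So are the mean Lipschitz and mixed norm conditions of \cite{GGPS,GT,NPW}. The definition also allows nonlinear potentials and multilinear integrals, nested to any depth. It does not allow division by quantities depending on $g$, or suprema over infinite-dimensional families of test functions.

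\begin{theorem}\label{t2}
There is $g_0\in\hol(\D)$ such that $\mathcal H_{g_0}$ is not bounded on $H^p$, although $g_0$ satisfies every size condition which is necessary for boundedness on $H^p$. In particular, boundedness on $H^p$ is not equivalent to any size condition, nor to the conjunction of any family of them.
\end{theorem}

The main step towards Theorem \ref{t1} is the following result, which may be useful elsewhere.

\begin{theorem}\label{t3}
Let $\phi_1,\phi_2\in C^2(\D)$ be real functions with $L^{-1}\le(1-|z|^2)^2\Delta\phi_j\le L$. If $F\in\hol(\D)$ and $|F|\le e^{\phi_1+\phi_2}$, then $F=F_1F_2$, where $F_j\in\hol(\D)$ and $|F_j|\le C(L)e^{\phi_j}$, $j=1,2$.
\end{theorem}

Factorization by splitting the zeros goes back to Horowitz \cite{Ho} for Bergman spaces; see also \cite{HSc,KR}, and \cite{Y} for entire functions. As noted in \cite{DRWW}, Horowitz's probabilistic argument does not seem to apply to distinct weights. We split the zeros by a transport argument instead.

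Section \ref{prel} collects some lemmas. In Section \ref{nec} we deduce the necessity part of Theorem \ref{t1} from Theorem \ref{t3}, which is proved in Section \ref{fac}. Section \ref{suf} contains the sufficiency part, Section \ref{com} deals with compactness, and Theorem \ref{t2} is proved in Section \ref{size}.

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the fixed parameters, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\section{Preliminary results}\label{prel}
We shall often use that $|1-r\rho\bar\zeta\xi|\asymp(1-r)+(1-\rho)+|\zeta-\xi|$ for $r,\rho\in[0,1]$ and $\zeta,\xi\in\T$, and that \cite[Theorem 1.7]{HKZ}
\begin{equation}\label{FR}
\int_\T\frac{d\sigma(\zeta)}{|1-\bar w\zeta|^c}\asymp(1-|w|)^{1-c},\qquad
\int_\D\frac{(1-|z|^2)^{c-2}}{|1-\bar wz|^{c+1}}\,dA(z)\asymp\frac1{1-|w|}\qquad(c>1).
\end{equation}
We also need Carleson's theorem \cite[Theorem 9.3]{D} and a theorem of Erd\H os and Sachs \cite{ES}. The bipartite form of the latter follows by taking a component of the bipartite double cover.

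\begin{other}\label{car}
$\int_\D|HV|^s(1-|z|^2)^{s-1}dA\lesssim\langle V\rangle_s^s\|H\|_{H^s}^s$ for all $H\in H^s$.
\end{other}

\begin{other}\label{girth}
For each $d\ge3$ there are finite connected $d$-regular bipartite graphs whose shortest cycle is arbitrarily long.
\end{other}

\begin{lemma}\label{l1}
If $1<q<\infty$, then
$$\Big\|\sum_{n\ge0}\frac{2^{n/q}|x_n|}{1+2^n|1-\zeta|}\Big\|_{L^q(\T)}\lesssim\|x\|_{\ell^q}.$$
\end{lemma}
\begin{proof}
Where $2^{-l}<|1-\zeta|\le2^{1-l}$, the sum is at most $2^{l/q}\sum_n|x_n|2^{-c|n-l|}$ with $c=\min(1/q,1/q')$. Apply Young's inequality.
\end{proof}

Our test functions are
$$f_n(z)=N^{\frac1p-1}\sum_{j=N}^{2N-1}z^j,\qquad N=2^n,\quad n\ge0.$$
Lemma \ref{l1} gives
\begin{equation}\label{synth}
\Big\|\sum_nx_nf_n\Big\|_{H^p}\lesssim\|x\|_{\ell^p}.
\end{equation}
The next lemma is a pointwise version of the smooth multiplier argument of \cite[Section 4]{GGPS}.

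\begin{lemma}\label{l2}
Let $M>1$, $N=2^n$ and $e^{-1/N}\le r\le e^{-1/(2N)}$. If $\hg(f_n)\in H^1$, then
$$|g''(r\zeta)|\le C(M)N^{2-\frac1p}\int_\T|\hg(f_n)(\xi)|\frac{N\,d\sigma(\xi)}{(1+N|\zeta-\xi|)^M},\qquad\zeta\in\T.$$
\end{lemma}
\begin{proof}
Write $g'=\sum c_kz^k$. The $k$-th coefficient of $\hg(f_n)$ is $N^{1/p-1}c_k\varphi(k/N)$, where $\varphi(x)=\frac1N\sum_{j=N+1}^{2N}(x+j/N)^{-1}$. On $[-\frac12,\infty)$ we have $\varphi(x)\ge1/(x+2)$, and each derivative of $\varphi$ is bounded uniformly in $N$. Let $\chi(x)$ be $xr^{Nx}/\varphi(x)$ times a fixed smooth function which is $0$ for $x\le-\frac12$ and $1$ for $x\ge0$. These functions $\chi$ form a bounded subset of the Schwartz class. By Poisson summation, $K(\xi)=\sum_{k\in\mathbb Z}\chi(k/N)\xi^k$ satisfies $|K(\xi)|\le C(M)N(1+N|1-\xi|)^{-M}$. Comparing coefficients, $r\zeta g''(r\zeta)=N^{2-1/p}(K*\hg(f_n))(\zeta)$.
\end{proof}

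The last lemma is a form of the converse of Schur's test \cite{Ga,HS}, which was first applied to $\hg$ in \cite[Section 4]{Ma}. We include the short proof.

\begin{lemma}\label{l3}
Suppose that $\|\sum x_nG_n\|_{L^p(\T)}\le R\|x\|_{\ell^p}$ for all finite sequences $x$. Then $|G_n|=A_n^{1/p}B_n^{1/s}$ a.e., where $A_n,B_n\ge0$, $\|A_n\|_{L^1}\lesssim R^p$ and $\sum_nB_n\le1$.
\end{lemma}
\begin{proof}
Assume $R=1$. Put $q=p/2$ and $Tc=\sum c_n|G_n|^2$. For $c\ge0$, $Tc$ is the average of $|\sum\pm\sqrt{c_n}G_n|^2$ over the signs, so $T:\ell^q\to L^q$ has norm at most $1$. Hence the map
$$Sc=\big(T^*((Tc)^{q-1})\big)^{1/(q-1)},\qquad c\ge0,$$
is order preserving and $\|Sc\|_{\ell^q}\le\|c\|_{\ell^q}$. Fix a strictly positive $c^0\in\ell^q$. The sequences $c^{j+1}=c^0+\frac12Sc^j$ increase and have norm at most $2\|c^0\|_{\ell^q}$. Their limit $c$ is strictly positive and satisfies $Sc\le2c$. Take $A_n=|G_n|^2(Tc/c_n)^{q-1}$ and $B_n=c_n|G_n|^2/Tc$, with $0/0=0$. Then $\|A_n\|_{L^1}\le2^{q-1}$, and the identity holds because $(q-1)/p=1/s$.
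\end{proof}

\section{Necessary conditions for the boundedness of $\hg$}\label{nec}
\begin{proof}[Proof of the necessity statement in Theorem \ref{t1}]
Assume that $\|\hg\|=1$ and, as we may, that $g''\not\equiv0$. Clearly $|g'(0)|=|\hg(1)(0)|\le1$. By \eqref{synth} and Lemma \ref{l3},
\begin{equation}\label{AB}
|\hg(f_n)|=A_n^{1/p}B_n^{1/s}\ \text{ on }\T,\qquad\|A_n\|_{L^1}\lesssim1,\qquad\sum_nB_n\le1.
\end{equation}
With $\rho_n=1-2^{-n}$, define positive functions $U,V$ by
\begin{align*}
U(z)^p&=\frac1{1-|z|^2}\sum_{n\ge0}2^{-n}\int_\T\frac{A_n(\xi)\,d\sigma(\xi)}{|1-\rho_n\bar\xi z|^p},\\
V(z)^s&=\frac1{1-|z|^2}\sum_{n\ge0}2^{-n}\int_\T\frac{B_n(\xi)\,d\sigma(\xi)}{|1-\rho_n\bar\xi z|^{s+1}}.
\end{align*}
Let $z=r\zeta$ and $N=2^n$ be as in Lemma \ref{l2}, with $M=p+s+1$, and put $K(\xi)=N(1+N|\zeta-\xi|)^{-M}$. Keeping only the $n$-th terms, we get $U(z)^p\gtrsim N^{p-1}\int A_nK\,d\sigma$ and $V(z)^s\gtrsim N^s\int B_nK\,d\sigma$. Since $\int K\,d\sigma\lesssim1$, Lemma \ref{l2} and H\"older's inequality give
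\begin{equation}\label{maj}
|g''(z)|\lesssim U(z)V(z)
\end{equation}
for $|z|\ge1/e$. As $UV\asymp U(0)V(0)$ on $|z|\le1/e$, the maximum principle extends \eqref{maj} to $\D$.

By \eqref{FR},
\begin{equation}\label{MU}
(1-r)^{p-1}M_p^p(r,U)\lesssim\sum_n\|A_n\|_{L^1}\min\big\{(2^n(1-r))^{-1},\,(2^n(1-r))^{p-2}\big\},
\end{equation}
so $[U]_p\lesssim1$.

To estimate $V$, let $\beta$ be the sum of the images of the measures $B_n\,d\sigma$ under $\xi\mapsto\rho_n\xi$, and let $D_\delta=\{z\in\D:|z-\zeta|<\delta\}$, $\zeta\in\T$. Then $\beta(D_\delta)\lesssim\delta$ by \eqref{AB}, and
$$\int_{D_\delta}V^s(1-|z|^2)^{s-1}dA=\int_\D\Big((1-|w|)\int_{D_\delta}\frac{(1-|z|^2)^{s-2}}{|1-\bar wz|^{s+1}}\,dA(z)\Big)d\beta(w).$$
The quantity in parentheses is bounded, by \eqref{FR}, and it is $O(2^{-js})$ on $D_{2^{j+1}\delta}\setminus D_{2^j\delta}$, $j\ge1$. Summing over $j$ gives $\langle V\rangle_s\lesssim1$.

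Finally, $(1-|z|^2)U(z)^p=\|E(z)\|^2$, where $E(z)=(1-\bar wz)^{-p/2}$ is regarded as a function of $w$ in an $L^2$ space. The map $E$ is analytic, so
$$0\le\Delta\log\|E\|^2\le4\|E'\|^2/\|E\|^2\le p^2(1-|z|)^{-2}.$$
Since $\Delta\log\frac1{1-|z|^2}=4(1-|z|^2)^{-2}$, we obtain $(1-|z|^2)^2\Delta\log U\asymp1$. The same holds for $V$. By \eqref{maj} and Theorem \ref{t3}, $g''=h'k'$ with $|h'|\lesssim U$ and $|k'|\lesssim V$. Thus $[h']_p\langle k'\rangle_s\lesssim1$.
\end{proof}

\section{Factorization in growth spaces}\label{fac}
In this section constants depend at most on $L$. For $z\in\D$, $w\in\overline\D$ and a measure $\nu$ on $\overline\D$, put
$$y(w)=\frac{1-|w|^2}2,\qquad P(z,w)=\frac{1-|z|^2}{|1-\bar zw|^2},\qquad P\nu(z)=\int P(z,w)\,d\nu(w).$$
The letters $I,J$ denote half-open dyadic arcs, $\T$ included, and $|I|=\sigma(I)$. Let $S(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r\le1\}$, and let $T(I)$ be the part of $S(I)$ where $r<1-|I|/2$. For a fixed $z\in\D$ we write
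$$d_I=\sup_{w\in S(I)}|1-\bar zw|,\qquad P_I=\inf_{w\in S(I)}P(z,w),\qquad\kappa_I=\frac{(1-|z|^2)|I|^2}{d_I^3}.$$
On $\overline{T(I)}$ we have $|I|/2\le|1-\bar zw|\le d_I\le|1-\bar zw|+C|I|$. Therefore
\begin{equation}\label{osc}
P_I\le P(z,w)\le P_I+C\kappa_I/|I|,\qquad w\in\overline{T(I)}.
\end{equation}
Also, by \eqref{FR},
\begin{equation}\label{gen}
\sum_{|I|=\ell}\ell\,d_I^{-c}\lesssim(\ell+1-|z|)^{1-c},\qquad c=2,3.
\end{equation}

We shall first share each zero of $F$ fractionally between the two factors. The following lemma, proved by iterated rounding in the manner of Beck and Fiala \cite{BF}, then restores integrality. No separation of the points is assumed.

\begin{lemma}\label{round}
There is an absolute constant $C$ with the following property. Given $\lambda_1,\dots,\lambda_N\in\D$ and $\theta_1,\dots,\theta_N\in[0,1]$, there are $\epsilon_j\in\{0,1\}$ such that
$$\Big|\sum_j(\epsilon_j-\theta_j)y(\lambda_j)P(z,\lambda_j)\Big|\le C,\qquad z\in\D.$$
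\end{lemma}
\begin{proof}
We modify the weights $\theta_j$, independently of $z$, and keep track of the change in $\Sigma=\sum\theta_jy(\lambda_j)P(z,\lambda_j)$. Call a weight fractional if it lies in $(0,1)$. Only fractional weights will be modified.

Split each $T(I)$ into a bounded number of cells, each contained in a disc $|w-w_0|\le\frac12(1-|w_0|)$ with $w_0\in T(I)$. Fix a cell and do the following for $D=N,N-1,\dots,1$. Keeping the sums over the cell
$$\sum_j\theta_jy(\lambda_j)(\lambda_j-w_0)^a\overline{(\lambda_j-w_0)}^{\,b},\qquad0\le a,b<D,$$
fixed imposes $D^2$ real linear conditions. While more than $D^2$ weights are fractional, move them along a line which respects these conditions until one of them reaches $0$ or $1$. Stage $D$ ends with at most $D^2$ fractional weights, and it modifies at most $(D+1)^2$ weights.

In the cell,
$$P(z,w)=P(z,w_0)\sum_{a,b\ge0}X^a\bar X^b,\qquad X=\frac{\bar z(w-w_0)}{1-\bar zw_0},\qquad|X|\le\min\Big\{\frac12,\frac{C|I|}{d_I}\Big\}.$$
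The terms with $a,b<D$ do not contribute to the change in $\Sigma$ at stage $D$. So this change is $O((D+1)^22^{-D}\kappa_I)$. Summing over $D$ and over the cells, we have changed $\Sigma$ by $O(\kappa_I)$ for each $I$, and a bounded number of fractional weights remain in $T(I)$.

Now fix $\ell=2^{-n}$, and list the points with fractional weights in the sets $T(I)$, $|I|=\ell$, taking the arcs in order around the circle. Round these weights one at a time so that the partial sums of $(\epsilon_j-\theta_j)y(\lambda_j)$ stay in $[-\ell,\ell]$. By summation by parts and \eqref{osc}, this changes $\Sigma$ by at most a constant times
$$\frac{\ell(1-|z|)}{(\ell+1-|z|)^2}+\sum_{|I|=\ell}\kappa_I.$$
By \eqref{gen} the second term is dominated by the first, whose sum over dyadic $\ell$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Put $\phi=\phi_1+\phi_2$ and $\ep=1/(3L^2)$. We shall only use that
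$$0<\ep\Delta\phi\le\Delta\phi_j\le L(1-|z|^2)^{-2},$$
and these inequalities are preserved by the dilations $z\mapsto\rho z$, $\rho<1$. The case $F\equiv0$ is trivial. By a normal family argument we may therefore assume that $F$ is analytic and the $\phi_j$ are $C^2$ near $\overline\D$, and that $F$ has no zeros on $\T$. Set
$$W=\phi-\log|F|\ge0,\qquad d\mu_j=\tfrac12y\,\Delta\phi_j\,dA,\qquad\mu=\mu_1+\mu_2,$$
and define a measure on $\overline\D$ by
$$\nu=\sum_{F(\lambda)=0}y(\lambda)\delta_\lambda+W\,d\sigma,$$
the zeros being repeated according to multiplicity. Note that $d\mu\lesssim dA/y$.

\smallskip\noindent\emph{Step 1: reduction to splitting $\nu$.}
Let $\varphi_z(w)=(z-w)/(1-\bar zw)$. Put $K(z,w)=-y(w)^{-1}\log|\varphi_z(w)|$ for $w\in\D$, and $K=P$ for $w\in\T$. The Riesz representation of $W$ reads
\begin{equation}\label{riesz}
W(z)=\int K(z,w)\,d(\nu-\mu)(w).
\end{equation}
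Since $yP=\frac12(1-|\varphi_z|^2)$, we have $K\ge P$ and, by M\"obius invariance,
\begin{equation}\label{KP}
\int(K-P)(z,w)\,d\mu(w)\lesssim\int_\D\Big(\log\frac1{|w|}-y(w)\Big)\frac{dA(w)}{y(w)^2}<\infty.
\end{equation}
We claim that it suffices to find positive measures $\nu_1,\nu_2$ with
\begin{equation}\label{goal}
\nu=\nu_1+\nu_2,\qquad P(\nu_j-\mu_j)\ge-C\quad\text{in }\D,\quad j=1,2.
\end{equation}
Indeed, by Lemma \ref{round} we may then assume that each term $y(\lambda)\delta_\lambda$ goes entirely to one of the $\nu_j$. The function $\phi_j-\int K(\cdot,w)\,d(\nu_j-\mu_j)(w)$ is then the sum of a harmonic function and the logarithm of the modulus of a finite Blaschke product. So it equals $\log|F_j|$ for some $F_j\in\hol(\D)$. By \eqref{KP} and \eqref{goal}, $\log|F_j|\le\phi_j+C$. By \eqref{riesz}, $F=F_1F_2$ up to a unimodular constant.

Passing from $K$ to $P$ is a smoothing of the kind used by Luecking \cite{Lu}, and it preserves the positivity of $W$. In fact $-\int_\D\log|\varphi_w|\,dA=y(w)$, so taking Berezin transforms in \eqref{riesz} gives
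\begin{equation}\label{ber}
\widetilde W(z):=\int_\D P(z,w)^2\,W(w)\,dA(w)=P(\nu-\mu)(z).
\end{equation}
The case $z=0$ shows that $\mu(\D)\le\nu(\overline\D)$. We also get
\begin{equation}\label{WI}
W_I:=\frac1{|I|^2}\int_{S(I)}W\,dA\le\frac{d_I^4}{(1-|z|)^2|I|^2}\,\widetilde W(z).
\end{equation}

\smallskip\noindent\emph{Step 2: the deficit in a box.}
We show that, for $|I|\le\frac12$,
\begin{equation}\label{def}
\mu(S(I))-\nu(S(I))\lesssim|I|\log(2+W_I).
\end{equation}
For $r\zeta\in S(I)$, let $x\in[0,1)$ be the relative position of $\zeta$ in $I$, and let $t=(1-r)/|I|$. Given $0<\delta\le1$, put $b=\delta|I|x^3(1-x)^3(1-t)^3$ on $S(I)$ and $b=0$ elsewhere. Then $b\in C^2(\overline\D)$ and $|\Delta b|\lesssim\delta/|I|$. Consider
$$\psi=\frac{yb}{y+b}.$$
This is a concave function of $(y,b)$ with partial derivatives in $[0,1]$, and $\Delta y<0$. Hence $\nabla\psi$ is bounded and $\Delta\psi\le|\Delta b|$ in $\D$. As $r\to1$, $\psi(r\zeta)\to0$ uniformly and $-\partial_r\psi(r\zeta)\to\mathbf 1_I(\zeta)$ a.e. Green's formula for $\psi$ and $W$ on $r\D$ gives, as $r\to1$,
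$$\int_\D\frac\psi y\,d(\mu-\nu)\le\frac12\int_\D W|\Delta b|\,dA+\int_IW\,d\sigma\le C\delta|I|W_I+\nu(I).$$
Now $0\le\psi/y\le\mathbf 1_{S(I)}$, and
\begin{align*}
\int_{S(I)}\Big(1-\frac\psi y\Big)d\mu\lesssim\int_{S(I)}\frac{dA}{y+b}
&\lesssim|I|\int_0^1\log\frac e{\delta x^3(1-x)^3}\,dx\\
&\lesssim|I|\log\frac e\delta.
\end{align*}
Choosing $\delta=1/(1+W_I)$ proves \eqref{def}.

\smallskip\noindent\emph{Step 3: matching $\mu$ with a part of $\nu$.}
Let $\mu'$ be the restriction of $\mu$ to $|w|<1-2^{-N}$. Since $\Delta\phi$ is bounded and $yP\le\frac12$, we can fix $N$ so large that $P(\mu-\mu')\le1$ in $\D$.

Go through the arcs $I$ with $|I|\ge2^{-N}$ in order of increasing length. At the step $I$, subtract from what remains of $\mu'$ and of $\nu$ positive measures $\mu_I$ and $\nu_I$, carried by $S(I)$ and of equal mass, so that both remainders stay nonnegative and one of them vanishes on $S(I)$. The mass of $\mu'$ left in $S(I)$ after this step is $(\mu'(S(I))-\nu(S(I)))^+$. It is zero for $I=\T$, and so
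$$\sum_I\mu_I=\mu',\qquad\sum_I\nu_I\le\nu.$$
The mass of $\mu'$ left in $S(J)$ just before the step $J$ is $e_J=\sum_{I\supseteq J}\mu_I(S(J))$. It is at most $\mu(T(J))$ plus the masses left by the two children of $J$. By \eqref{def},
\begin{equation}\label{eJ}
e_J\lesssim|J|\log(2+W_J)\lesssim|J|\big(1+W_J^{1/4}\big).
\end{equation}

Fix $z$. By \eqref{osc}, $P_{J'}\le P_J+C\kappa_J/|J|$ whenever $J'$ is a child of $J$. Iterating,
$$P(z,w)\le P_I+C\sum_{J\subseteq I,\ w\in S(J)}\kappa_J/|J|,\qquad w\in S(I)\cap\D.$$
On the other hand, $\mu_I(\D)P_I\le P\nu_I(z)$. Let $0\le\beta\le1$ be a Borel function, and let $\beta_I$ be its mean with respect to $\mu_I$; the arcs with $\mu_I=0$ are omitted. Integrating the last display against $\beta\,d\mu_I$ and summing over $I$, we find
$$P(\beta\mu')(z)\le P\Big(\sum_I\beta_I\nu_I\Big)(z)+C\sum_{|J|\ge2^{-N}}\frac{e_J\kappa_J}{|J|}.$$
By \eqref{eJ}, \eqref{WI} and \eqref{gen}, the last sum is at most a constant times
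$$\sum_J\kappa_J+\widetilde W(z)^{1/4}\sum_J\frac{(1-|z|)^{1/2}|J|^{3/2}}{d_J^2}\lesssim1+\widetilde W(z)^{1/4}.$$
Consequently,
\begin{equation}\label{tr}
P\Big(\sum_I\beta_I\nu_I-\beta\mu\Big)\ge-C\big(1+\widetilde W^{1/4}\big).
\end{equation}

\smallskip\noindent\emph{Step 4: absorbing the error.}
Write $\mu_1=\ep\mu+(1-2\ep)\beta\mu$. Then $0\le\beta\le1$ and $\mu_2=\ep\mu+(1-2\ep)(1-\beta)\mu$. Define
$$\nu_1=\ep\nu+(1-2\ep)\sum_I\beta_I\nu_I,\qquad\nu_2=\nu-\nu_1\ge\ep\nu+(1-2\ep)\sum_I(1-\beta_I)\nu_I.$$
By \eqref{ber}, and \eqref{tr} applied to $\beta$ and to $1-\beta$,
$$P(\nu_j-\mu_j)\ge\ep\widetilde W-C\big(1+\widetilde W^{1/4}\big)\ge-C'.$$
This is \eqref{goal}.
\end{proof}

\section{Sufficient conditions}\label{suf}
For a continuous function $W$ in $\D$, let
$$\NN(W)^2=\sup\int_\D|W(z)H(z)|^2\alpha(|z|)^2(1-|z|)^3\,dA(z),$$
the supremum being over $\|H\|_{H^s}\le1$ and $\alpha\ge0$ with $\|\alpha\|_{L^p(0,1)}\le1$. The condition $\NN(g'')<\infty$ is a continuous analogue of the testing condition in \cite{Ma}. We shall prove that
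\begin{equation}\label{N}
\|\hg\|\lesssim|g'(0)|+\NN(g''),\qquad\NN(UV)\lesssim[U]_p\langle V\rangle_s.
\end{equation}
Together with Section \ref{nec}, this completes the proof of Theorem \ref{t1}. It also shows that
\begin{equation}\label{crit}
\hg\text{ is bounded on }H^p\iff\NN(g'')<\infty.
\end{equation}

\begin{proof}[Proof of \eqref{N}]
Since $3=2/p'+2/s'$, H\"older's inequality bounds the integral defining $\NN(UV)^2$ by
$$\Big(\int_\D|U|^p\alpha(|z|)^p(1-|z|)^{p-1}dA\Big)^{2/p}\Big(\int_\D|HV|^s(1-|z|)^{s-1}dA\Big)^{2/s}.$$
The second inequality now follows from Theorem \ref{car}.

For the first, let $f\in H^p$ and let $Q$ be a polynomial, with $\|f\|_{H^p}=\|Q\|_{H^{p'}}=1$. Computing with Taylor series, the Cauchy pairing of $\hg(f)$ and $Q$ is
$$g'(0)\overline{Q(0)}\int_0^1f(t)\,dt+\int_0^1f(t)\int_{|z|^2<t}g''(z)\overline{Q'(z)}\log\frac t{|z|^2}\,dA(z)\,dt.$$
The first term is $O(|g'(0)|)$. The modulus of the second is at most
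\begin{equation}\label{pair}
\int_\D|g''Q'|\,\alpha(|z|)(1-|z|^2)\log\frac1{|z|^2}\,dA,\qquad\alpha(r)=\frac1{1-r^2}\int_{r^2}^1|f(t)|\,dt.
\end{equation}
The inequalities of Hardy and of Fej\'er--Riesz give $\|\alpha\|_{L^p(0,1)}\lesssim1$.

We now use a standard factorization of derivatives (compare \cite{AC}). If $Q=BQ_0$, with $B$ a Blaschke product and $Q_0$ zero-free, then $Q=(B+2)Q_0-2Q_0$. So it suffices to estimate \eqref{pair} when $Q$ is a zero-free function of norm at most $3$ in $H^{p'}$. Then $Q'=\frac2{p'}H\Theta'$, where $H=Q^{p'/s}$ and $\Theta=Q^{p'/2}$ have bounded norms in $H^s$ and $H^2$. By the Cauchy--Schwarz inequality, \eqref{pair} is at most a constant times
$$\NN(g'')\Big(\int_\D|\Theta'(z)|^2\frac{\log^2|z|}{1-|z|}\,dA(z)\Big)^{1/2}\lesssim\NN(g'').$$
The duality between $H^p$ and $H^{p'}$ finishes the proof.
\end{proof}

\section{Compactness}\label{com}
\begin{theorem}
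The operator $\hg$ is compact on $H^p$ if and only if $g''=h'k'$ for some $h\in\lambda(p,\frac1p)$ and $k\in\Fs$.
\end{theorem}
\begin{proof}
Suppose that $\hg$ is compact. Then so is the map $x\mapsto\sum x_n\hg(f_n)$ from $\ell^p$ to $H^p$. Hence there are $N_1<N_2<\cdots$ such that its restriction to the sequences supported in $[N_j,\infty)$ has norm at most $2^{-j}$. As in \cite{Ma}, we insert growing weights. With $\lambda_n=1+\#\{j:N_j\le n\}$, Lemma \ref{l3} still applies to the functions $\lambda_n\hg(f_n)$. Thus \eqref{AB} holds with $\|A_n\|_{L^1}\to0$. By \eqref{MU}, the function $h$ obtained in Section \ref{nec} belongs to $\lambda(p,\frac1p)$.

Conversely, if $h\in\lambda(p,\frac1p)$, then the dilations of $h'$ converge to $h'$ in the norm $[\,\cdot\,]_p$. By the norm estimate in Theorem \ref{t1}, we may thus assume that $h'$ is bounded. Since $k$ is a Bloch function, $|g'(z)|\le C\log\frac e{1-|z|}$. The operators $f\mapsto\int_0^\rho f(t)g'(tz)\,dt$, $\rho<1$, are compact. By the H\"older and Fej\'er--Riesz inequalities, their distance to $\hg$ is at most $C\|\log\frac e{1-t}\|_{L^{p'}(\rho,1)}$, which tends to $0$ as $\rho\to1$.
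\end{proof}

\section{Size conditions}\label{size}
To prove Theorem \ref{t2} we encode bipartite graphs in symbols. The operator norm distinguishes a regular graph from a tree of the same degree. We show that a size condition cannot do so if the graph has no short cycles.

\subsection{Symbols associated with matrices}
Let $a=(a_{nl})_{n,l\ge0}$ be a nonzero matrix with bounded nonnegative entries, and let $0<\eta<1/p$. Put
\begin{gather*}
\|a\|^2=\sup\Big\{\sum_{n,l}a_{nl}^2x_n^2y_l^2:\ x,y\ge0,\ \|x\|_{\ell^p}\le1,\ \|y\|_{\ell^s}\le1\Big\},\\
a^\eta(t,u)=\sup_{n,l}a_{nl}2^{-\eta(|t-n|+|u-l|)}.
\end{gather*}
Note that $a^\eta(t',u')\le2^{\eta(|t-t'|+|u-u'|)}a^\eta(t,u)$. For $z\in\D$, let $t=t(z)=\log_2\frac1{1-|z|}$ and $u=u(z)=\log_2\frac2{|1-z|}$. The \emph{model} of $(a,\eta)$ is the sequence $W=(W_m)_{m\ge1}$ given by
$$W_m(z)=2^{(m-\frac1p)t+\frac up}\,a^\eta(t,u).$$
If $\Psi$ is an expression, $\Psi[W]$ denotes the result of replacing each $|g^{(m)}|$ by $W_m$.

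\begin{lemma}\label{mat}
We have $\NN(W_2)\lesssim\|a\|$. If $a_{nl}=0$ unless $3\le l\le n-3$, then also $\|a\|\lesssim\NN(W_2)$.
\end{lemma}
\begin{proof}
The matrix $\tilde a_{nl}=a^\eta(n,l)$ is dominated by a summable combination of translates of $a$, so $\|\tilde a\|\lesssim\|a\|$. On the set $R_{nl}=\{\lfloor t\rfloor=n,\ \lfloor u\rfloor=l\}$ we have
$$W_2^2(1-|z|)^3\asymp2^{(1-2/p)n+2l/p}\,\tilde a_{nl}^2.$$
Hence the integral defining $\NN(W_2)^2$ is $\lesssim\sum\tilde a_{nl}^2x_n^2y_l^2$, where
$$x_n^2=2^{(1-2/p)n}\int_{\lfloor t(r)\rfloor=n}\alpha(r)^2dr,\qquad y_l^2=2^{2l/p}\int_{|1-\zeta|\le2^{2-l}}\sup_r|H(r\zeta)|^2d\sigma(\zeta).$$
H\"older's inequality gives $\|x\|_{\ell^p}\lesssim1$. Hardy's inequality in $L^{s/2}$ and the radial maximal theorem give $\|y\|_{\ell^s}\lesssim1$.

Conversely, given $x,y\ge0$ in the unit balls, let $\alpha(r)=2^{n/p}x_n$ where $\lfloor t(r)\rfloor=n$, and let $H(z)=\sum_l2^{l/s}y_l/(1+2^l(1-z))$. Then $\|\alpha\|_{L^p}\le1$, and $\|H\|_{H^s}\lesssim1$ by Lemma \ref{l1}. All terms of $H$ have nonnegative real part, so $|H|\gtrsim2^{l/s}y_l$ on $R_{nl}$. If $3\le l\le n-3$, the area of $R_{nl}$ is $\asymp2^{-n-l}$. So this set contributes at least a constant times $a_{nl}^2x_n^2y_l^2$ to the integral.
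\end{proof}

\begin{lemma}\label{rand}
For each model $W$ there is a random function $g_\omega\in\hol(\D)$ with the following properties. Let $\Phi$ be an expression without free variables, or let $\Phi(g)=\NN(g'')$.
\begin{itemize}
\item[(i)] If $\Phi[W]<\infty$, then $\Phi(g_\omega)<\infty$ for every $\omega$.
\item[(ii)] If $\Phi[W]=\infty$, then $\Phi(g_\omega)=\infty$ almost surely.
\end{itemize}
\end{lemma}
\begin{proof}
Take $\omega_*,\omega_{nl}$ independent and uniformly distributed on $\T$, and set
$$g_\omega(z)=\omega_*e^z+\sum_{0\le l\le n}\omega_{nl}\,a^\eta(n,l)\,e_{nl}(z),\qquad e_{nl}(z)=\frac{2^{(l-n)/p}z^{2^n}}{1+2^l(1-z)}.$$
Constants may now depend on $a$, $\eta$ and $m$. By Leibniz's rule, and since $m-\frac1p\ge\frac1{p'}\ge\frac1p$,
$$|e_{nl}^{(m)}(z)|\lesssim2^{(m-\frac1p)n}e^{-2^{n-t}}\frac{2^{l/p}}{1+2^{l-u}}\lesssim2^{(m-\frac1p)t+\frac up}\,2^{-(|n-t|+|l-u|)/p}.$$
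As $\eta<1/p$, we have $W_m\gtrsim1$, and summation gives $|g_\omega^{(m)}|\lesssim W_m$. This implies (i).

Next, at each $z$ one term of the series for $g_\omega^{(m)}(z)$ has modulus $\gtrsim W_m(z)$. For $|z|<\frac12$ take the first term. Otherwise take $l=\lfloor u\rfloor\le\lfloor t\rfloor+1$ and $n=\lfloor t\rfloor+c$. For a large constant $c=c(m)$, the term of Leibniz's formula in which all derivatives fall on $z^{2^n}$ dominates the rest, and it has the required size. Conditioning on the other random variables, we obtain
\begin{equation}\label{ball}
\PP\big(|g_\omega^{(m)}(z)|<\delta W_m(z)\big)\lesssim\delta,\qquad z\in\D,\ \delta>0.
\end{equation}

All expressions are lower semicontinuous in $\omega$ and the free variables, hence measurable. We claim that for each expression $\Psi$ and each $\ep>0$ there is $\delta>0$ such that, for all values of the free variables,
\begin{equation}\label{ind}
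\PP\big(\Psi(g_\omega)<\delta\lambda\big)\le\ep\qquad\text{for every finite }\lambda\text{ with }0\le\lambda\le\Psi[W].
\end{equation}
For basic expressions this is \eqref{ball} or trivial. The property clearly passes to powers, and it passes to sums and products by writing $\lambda$ as a sum or a product. For a supremum, fix a value of the variable at which the model expression is at least $\lambda/2$.

For an integral $\int\Psi\,dx$, choose a finite measurable function $0\le\lambda(x)\le\Psi[W](x)$ with integral $\lambda$. Its integral over the set where $\Psi(g_\omega)(x)<\delta\lambda(x)$ has expectation at most $\ep\lambda$. By Markov's inequality, $\int\Psi(g_\omega)\,dx\ge\delta\lambda/2$ with probability at least $1-2\ep$.

This proves \eqref{ind}, and the same steps apply to $\NN$. Letting $\lambda\to\infty$ and then $\ep\to0$ gives (ii).
\end{proof}

\subsection{Graphs and trees}
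For $d\ge3$, let $\Gamma_d$ be a graph as in Theorem \ref{girth} with no cycle of length at most $2^{d+2}$. Call the vertices of its two classes rows and columns. In the universal covering tree of $\Gamma_d$, choose a base lift of each vertex. Let $T_d$ be a finite subtree containing all vertices within distance $2^d$ of the base lifts. Number its vertices by $\iota:T_d\to\{1,\dots,M_d\}$.

The next lemma is the usual locality strategy in Ehrenfeucht--Fra\"\i ss\'e games; see \cite{Li}.

\begin{lemma}\label{lift}
There is a rule which assigns to each sequence $v_1,\dots,v_d$ of vertices of $\Gamma_d$ lifts $\tilde v_j\in T_d$, with $\tilde v_j$ depending only on $v_1,\dots,v_j$, so that equal vertices get equal lifts and adjacent vertices get adjacent lifts.
\end{lemma}
\begin{proof}
If some earlier $v_i$ is within distance $2^{d-j}$ of $v_j$, take the first one and lift a shortest path from $v_i$ to $v_j$, starting at $\tilde v_i$. Otherwise use the base lift. All these lifts lie in $T_d$.

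We claim that, after $j$ steps, chosen vertices at distance at most $2^{d-j}$ have lifts at the same distance. Indeed, if $l<j$ and $\operatorname{dist}(v_l,v_j)\le2^{d-j}$, then $\operatorname{dist}(v_l,v_i)\le2^{d-j+1}$. By induction, $\operatorname{dist}(\tilde v_l,\tilde v_j)\le3\cdot2^{d-j}$. The covering map preserves such distances, because $\Gamma_d$ has no short cycles.
\end{proof}

Assign to each vertex $v$ of each $\Gamma_d$ an integer $n_v$ so that the intervals
$$Z_v=[n_v-2M_d,\,n_v+2M_d]\subset[3,\infty)$$
are pairwise disjoint and, within each graph, rows get larger integers than columns. For a lift $\tilde v\in T_d$ of $v$, put $n^\pm_{\tilde v}=n_v\pm\iota(\tilde v)$. For either sign, these integers are distinct.

Define the matrix $a$ to have the entry $d^{-\gamma}$ at $(n_v,n_w)$ for each edge of $\Gamma_d$ with row $v$ and column $w$, where
$$\gamma=\max\{1/p,1/s\}<1/2.$$
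Define $b^\pm$ to have the entry $d^{-\gamma}$ at $(n^\pm_{\tilde v},n^\pm_{\tilde w})$ for each edge of $T_d$ with row $\tilde v$ and column $\tilde w$. All other entries are zero. We claim that
\begin{equation}\label{ab}
\|a\|=\infty,\qquad\|b^\pm\|^2\le2.
\end{equation}
Taking $x$ and $y$ constant on the rows and on the columns of $\Gamma_d$ gives $\|a\|^2\ge d^{1-2\gamma}$. For $b^\pm$, root $T_d$ and split its edges according to whether the child is the row or the column. A vertex has at most one parent and at most $d$ children, so H\"older's inequality gives
$$\sum_{\text{edges of }T_d}x_{\tilde v}^2y_{\tilde w}^2\le(d^{2/s}+d^{2/p})\,\|x|_{T_d}\|_{\ell^p}^2\,\|y|_{T_d}\|_{\ell^s}^2.$$
Multiply by $d^{-2\gamma}$ and sum over $d$, using H\"older's inequality again.

Fix $0<\eta<1/p$. Let $W$ be the model of $(a,\eta)$ and let $W^\pm$ be the models of $(b^\pm,\eta/2)$.

\begin{lemma}\label{cmp}
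For every expression $\Phi$ without free variables there is $C$ such that
$$\Phi[W]\le C\,\Phi[W^+]^{1/2}\,\Phi[W^-]^{1/2}.$$
\end{lemma}
\begin{proof}
We may assume that the bound variables have distinct names. Choose $k\ge3$ so that there are at most $k-2$ of them. Deleting finitely many entries of $a$ changes $a^\eta$ by a bounded factor for $t,u\ge0$. So we may discard from $a$ the graphs with $d<k$. Constants may depend on $\Phi$.

\smallskip\noindent\emph{Step 1: changes of scale.}
A \emph{section} is a choice of a lift $\tilde v\in T_d$ for every vertex $v$ of every $\Gamma_d$, $d\ge k$. It need not preserve adjacency. Given a section, let
$$\tau(t)=\iota(\tilde v)\Big(1-\frac{|t-n_v|}{2M_d}\Big)\quad\text{on }Z_v,\qquad\tau=0\quad\text{elsewhere},$$
and define $\psi^\pm(2^{-t})=2^{-(t\pm\tau(t))}$ for $t\in\mathbb R$, and $\psi^\pm(0)=0$. Since $|\tau'|\le\frac12$,
\begin{equation}\label{psi}
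\psi^+(x)\psi^-(x)=x^2,\qquad\frac12\le\frac{x(\psi^\pm)'(x)}{\psi^\pm(x)}\le\frac32\ \text{ a.e.},\qquad\psi^\pm(x)=x\ \text{ for }x\ge\tfrac18.
\end{equation}
In particular, $\psi^\pm$ is increasing and doubling. The value $\psi^\pm(x)$ depends on the lift of at most one vertex, namely the $v$ with $\log_2\frac1x\in Z_v$. We call it the vertex of $x$.

\smallskip\noindent\emph{Step 2: moving the variables.}
Suppose that the variables receive values one after another. To each value $r$ or $\zeta$ we attach two values $r^\pm$ or $\zeta^\pm$. Each time we lift at most one vertex, by the rule of Lemma \ref{lift}, applied separately in each graph. Call a section \emph{compatible} if it extends the lifts made so far. Put $\varrho(r)=(1-r)/r$, and let $K\ge1$ be a constant to be fixed later. We maintain the following properties for every compatible section.
\begin{itemize}
\item[(1)] $\varrho(r_i^\pm)=K\psi^\pm(\varrho(r_i))$.
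\item[(2)] The points $1,\zeta_j^\pm$ have the same coincidences and cyclic order as the points $1,\zeta_j$. A complementary arc of length $x$ corresponds to one of length between $C_0^{-1}\psi^\pm(x)$ and $C_0\psi^\pm(x)$, where $C_0$ depends only on the number of angular values given.
\end{itemize}
At the start, (2) holds with the single arc $\T\setminus\{1\}$.

For a new value $r$, lift the vertex of $\varrho(r)$, if there is one, and define $r^\pm$ by (1). A new value $\zeta$ which is one of the points $1,\zeta_j$ gets the images of that point. Otherwise $\zeta$ lies in a complementary arc, at arc distance $x$ from the nearer endpoint (the first endpoint in case of a tie). Lift the vertex of $x$, if there is one, and put $\zeta^\pm$ in the corresponding arc, at arc distance $\psi^\pm(x)/(3C_0)$ from the corresponding endpoint. This cuts off at most a third of that arc, so (2) persists with a larger constant.

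Keep the earlier values fixed and let the new one vary. All the values of $\psi^\pm$ used above come from one section, in which each vertex is lifted as if it came next. Therefore the maps $r\mapsto r^\pm$ and $\zeta\mapsto\zeta^\pm$ are injective, and smooth off a countable closed set. Their derivatives $J^\pm$ are comparable to $\psi^\pm(x)/x$, with $x=\varrho(r)$ in the radial case. By \eqref{psi},
\begin{equation}\label{jac}
J^+J^-\asymp1.
\end{equation}

An arc joining two of the points $1,\zeta_j$ is made up of at most $k$ complementary arcs. So (2) gives
\begin{equation}\label{ang}
|\zeta_j^\pm-\zeta_l^\pm|\asymp\psi^\pm(|\zeta_j-\zeta_l|),\qquad|1-\zeta_j^\pm|\asymp\psi^\pm(|1-\zeta_j|),
\end{equation}
with constants independent of $K$. For $z=r_i\zeta_j$, write $z^\pm=r_i^\pm\zeta_j^\pm$. From (1) and \eqref{ang} we get, with constants depending on $K$,
\begin{equation}\label{geo}
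\begin{gathered}
1-|z^\pm|\asymp\psi^\pm(1-|z|),\qquad|1-z^\pm|\asymp\psi^\pm(|1-z|),\\
|1-\overline{z^\pm}w^\pm|\asymp\psi^\pm(|1-\bar zw|).
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 3: induction on the expression.}
Let $\Psi$ be a subexpression of $\Phi$. Let $X$ be a list of values of the variables bound by the operations enclosing $\Psi$, starting with the outermost, and let $X^\pm$ be the lists given by Step 2. We prove that, uniformly in $X$,
\begin{equation}\label{CS}
\Psi[W](X)\lesssim\Psi[W^+](X^+)^{1/2}\,\Psi[W^-](X^-)^{1/2}.
\end{equation}

For basic expressions of type (b), this follows from \eqref{geo} and \eqref{psi}. For type (c), the relation $r_i<r_j$ is preserved by (1). The relation $|\zeta_l-r\zeta_j|<\beta(1-r)$ is equivalent to
$$|\zeta_l-\zeta_j|<\sqrt{\beta^2-1}\;q(\varrho(r)),\qquad q(x)=\frac x{\sqrt{1+x}}.$$
We have $\psi^\pm\circ q\asymp q\circ\psi^\pm$ and $q(Kx)\ge\sqrt K\,q(x)$. By \eqref{ang}, the relation therefore implies $|\zeta_l^\pm-\zeta_j^\pm|\le CK^{-1/2}q(\varrho(r^\pm))$, with $C$ independent of $K$. We fix $K$ so large that the finitely many such relations in $\Phi$ pass from $X$ to $X^\pm$.

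For type (a), let $t=t(z)$ and $u=u(z)$. For every compatible section, \eqref{geo} gives
$$t(z^\pm)=t\pm\tau(t)+O(1),\qquad u(z^\pm)=u\pm\tau(u)+O(1).$$
Thus it suffices to show that
\begin{equation}\label{last}
a^\eta(t,u)\lesssim(b^\pm)^{\eta/2}\big(t(z^\pm),u(z^\pm)\big).
\end{equation}
Take any edge $vw$ of any $\Gamma_d$, $d\ge k$. Lift $v$ and $w$ by two more applications of the rule, and choose a section compatible with all the lifts. Then $\tilde v\tilde w$ is an edge of $T_d$, and $n^\pm_{\tilde v}=n_v\pm\tau(n_v)$. Hence
$$|t(z^\pm)-n^\pm_{\tilde v}|\le\tfrac32|t-n_v|+O(1),\qquad|u(z^\pm)-n^\pm_{\tilde w}|\le\tfrac32|u-n_w|+O(1).$$
So the right side of \eqref{last} is $\gtrsim d^{-\gamma}2^{-\eta(|t-n_v|+|u-n_w|)}$. Taking the supremum over the edges proves \eqref{last}.

Inequality \eqref{CS} is clearly preserved by products, positive powers and suprema. It is preserved by sums, by the Cauchy--Schwarz inequality. For an integral, write $\Psi^\pm$ for $\Psi[W^\pm]$ and suppress the earlier variables. By \eqref{jac} and the injectivity of $x\mapsto x^\pm$,
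\begin{align*}
\int\Psi[W](x)\,dx&\lesssim\int\big(\Psi^+(x^+)J^+(x)\big)^{1/2}\big(\Psi^-(x^-)J^-(x)\big)^{1/2}dx\\
&\le\Big(\int\Psi^+\Big)^{1/2}\Big(\int\Psi^-\Big)^{1/2}.
\end{align*}
This completes the induction. The lemma is the case $\Psi=\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $g_\omega$ and $g_\omega^\pm$ be the random functions given by Lemma \ref{rand} for $W$ and $W^\pm$. By \eqref{ab} and Lemma \ref{mat}, $\NN(W_2)=\infty$ and $\NN(W_2^\pm)<\infty$. By Lemma \ref{rand} and \eqref{crit}, every $g_\omega^\pm$ induces a bounded operator on $H^p$, and we can fix $g_0=g_\omega$ for which $\mathcal H_{g_0}$ is unbounded.

Let $\Phi(g)<\infty$ be any size condition which is necessary for boundedness. Then $\Phi(g_\omega^\pm)<\infty$ for all $\omega$, so $\Phi[W^\pm]<\infty$ by Lemma \ref{rand}(ii). Lemma \ref{cmp} gives $\Phi[W]<\infty$, and Lemma \ref{rand}(i) gives $\Phi(g_0)<\infty$.
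\end{proof}

\end{document}
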